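\documentclass[12pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Kr}{Kre\u{\i}n}

\begin{document}
\pagestyle{plain}

\title{Representations of Invariant Hermitian Kernels\\
by Means of Minimal Majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantinescu and Gheondea on
hermitian kernels for which the action of a semigroup with involution can
be implemented by bounded operators on a \Kr\ space. We choose a majorant
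of the kernel that is minimal among those satisfying fixed bounds for the
action, and show that its Hilbert space is already the required \Kr\
space. No spectral theory and no lifting theorem are used.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite kernel determines a Hilbert space, and symmetries of
the kernel give rise to operators on that space, see \cite{PS}. For a
hermitian kernel $K$ one looks for a \Kr\ space instead. By the work of
L.~Schwartz \cite{Sch} and of T.~Constantinescu and A.~Gheondea
\cite{CG1}, such a space exists precisely when $-L\leq K\leq L$ for some
positive definite kernel $L$. The space need not be unique, and a symmetry
of $K$ need not act boundedly on it. The main result of \cite{CG2},
Theorem~3.1 there, says that if $K$ is invariant under a semigroup with
involution, then the space can be chosen so that the semigroup acts
boundedly if and only if $L$ can be chosen with the same property.
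Applications are given in \cite{CG2} and \cite{CG3}, and a version for
$*$-semigroupoids was recently obtained in \cite{Gh}.

The proof in \cite{CG2} represents $K$ by a selfadjoint operator $A$ on
the Hilbert space of $L$, splits that space by the spectral theorem, and
completes the pieces in a new norm. The action is then transported to the
new space by the lifting theorem of M.~G.~\Kr\ \cite{Kr}, W.~T.~Reid
\cite{Rd}, P.~D.~Lax \cite{Lx}, and J.~Dieudonn\'e \cite{Dd}, in the
indefinite form due to A.~Dijksma, H.~Langer, and H.~de~Snoo \cite{DLS}.
This theorem carries the analytic difficulty. One may trade it for the
operator monotonicity of the square root (compare \cite{DM}), but the
spectral theory and the second completion remain.

Our aim is to remove all of these steps by choosing the majorant well. We
fix bounds for the action and take a minimal majorant among those that obey
them. Replacing $I$ by $(I+A^2)/2$ gives a majorant which is no larger and
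obeys the same bounds, so minimality forces $A^2=I$. Thus $A$ is a
fundamental symmetry, and the action is bounded by construction. The tools
are the Riesz representation theorem and Zorn's lemma, and the latter can
be replaced by a decreasing sequence.

Averaging a majorant with its polar is a classical device. It goes back to
N.~Aronszajn \cite{Ar}; for minimal and selfpolar majorants see also
G.~Wittstock \cite{Wi}, Chapter~IV of J.~Bogn\'ar's book \cite{Bo}, and
F.~Hansen \cite{Ha}. That theory does not give the theorem as it stands,
since by Theorem~2.3 in \cite{CG2} an arbitrary selfpolar majorant may
leave the action unbounded. What we add is the observation that the
averaging preserves the bounds for the action, so that they can be imposed
before minimizing. We have not seen the device used in this way before.

Section~2 fixes the terminology and contains Lemma~\ref{minimal}, which is
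the heart of the argument. In Section~3 we state and prove the theorem, in
the full generality of projective representations and operator valued
kernels, and then compare the construction with the original one. Results
of \cite{CG2} are numbered as in the arXiv version.

\section{Preliminaries}

Vector spaces are complex and forms are linear in the first variable. A
{\it \Kr\ space} is a space $\cK$ with a form
$[h,k]_\cK=\langle Jh,k\rangle$, where $\langle\cdot,\cdot\rangle$ makes
$\cK$ a Hilbert space and $J=J^*=J^{-1}$. Such a $J$ is a {\it fundamental
symmetry}. Topological notions refer to the Hilbert norm. We write
$\cL(\cH,\cK)$ for the bounded operators between two \Kr\ spaces,
$\cL(\cH)$ for $\cL(\cH,\cH)$, and $T^\sharp$ for the adjoint of $T$ with
respect to the indefinite forms.

\subsection{\Kr\ Spaces Defined by Minimal Majorants}

Let $[\cdot,\cdot]$ be a hermitian form on a vector space $\cF$; it may be
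degenerate. For a positive semidefinite form $p$ on $\cF$ we put
$p(f)=p(f,f)$, and $p\leq q$ means that $p(f)\leq q(f)$ for all $f$.
Factoring out the null vectors of $p$ and completing gives a Hilbert space
$\cH_p$ and a linear map $\Pi_p\colon\cF\rightarrow\cH_p$ with dense range
such that $\|\Pi_pf\|^2=p(f)$.

We call $p$ a {\it majorant} if $|[f,f]|\leq p(f)$ for all $f\in\cF$. In
that case
$$4\,{\rm Re}\,[f,g]=[f+g,f+g]-[f-g,f-g]\leq 2p(f)+2p(g).$$
Substituting $(\lambda f,g/|\lambda|)$ for $(f,g)$ and optimizing over
$\lambda\in\CC\setminus\{0\}$, we get $|[f,g]|^2\leq p(f)p(g)$. The Riesz
theorem therefore gives a selfadjoint contraction $A_p$ on $\cH_p$ with
$$[f,g]=\langle A_p\Pi_pf,\Pi_pg\rangle,\quad f,g\in\cF.$$
The {\it polar} of $p$ is the positive semidefinite form $p^\circ$ given by
\begin{equation}\label{polar}
p^\circ(f)=\|A_p\Pi_pf\|^2=\sup_{p(g)\leq1}|[f,g]|^2,
\end{equation}
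where the second equality holds because $\Pi_p$ has dense range. Since
$A_p$ is a contraction, and by the Cauchy--Schwarz inequality in $\cH_p$,
\begin{equation}\label{cs}
p^\circ\leq p,\qquad |[f,g]|^2\leq p^\circ(f)\,p(g).
\end{equation}

\begin{lemma}\label{minimal}
Let $S$ be a set with an involution $a\mapsto a^*$. For $a\in S$ let $T_a$
be a linear map on $\cF$ and let $c_a=c_{a^*}\geq0$. Assume that
$$|[T_af,g]|=|[f,T_{a^*}g]|,\quad a\in S,\ f,g\in\cF,$$
and that the inequalities
\begin{equation}\label{bounds}
p(T_af)\leq c_a\,p(f),\quad a\in S,\ f\in\cF,
\end{equation}
hold for some majorant $p=\ell$. Then they hold for a majorant $p\leq\ell$
such that $A_p^2=I$.
\end{lemma}

\begin{proof}
Let $\cM$ be the set of majorants $p\leq\ell$ satisfying \eqref{bounds};
it contains $\ell$. Along a chain in $\cM$, directed downwards, the numbers
$p(f)$ converge, and by polarization so do the numbers $p(f,g)$. The limit
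is a form that inherits the inequalities defining $\cM$, and it is a lower
bound of the chain. By Zorn's lemma, $\cM$ has a minimal element $p$.

Put $q=(p+p^\circ)/2$. By \eqref{cs} we have $q\leq p$ and
$$|[f,f]|\leq p^\circ(f)^{1/2}p(f)^{1/2}\leq q(f),$$
so $q$ is a majorant. Moreover, by \eqref{polar} and \eqref{cs},
$$p^\circ(T_af)=\sup_{p(g)\leq1}|[f,T_{a^*}g]|^2
\leq p^\circ(f)\sup_{p(g)\leq1}p(T_{a^*}g)\leq c_a\,p^\circ(f).$$
Thus $p^\circ$, and hence $q$, satisfies \eqref{bounds}. So $q\in\cM$, and
minimality gives $q=p$, that is, $p^\circ=p$. This says that the
selfadjoint operator $A_p$ is isometric, whence $A_p^2=I$.
\end{proof}

\subsection{Kolmogorov Decompositions of Hermitian Kernels}

Fix a nonempty set $X$ and a \Kr\ space $\cH$. From now on $\cF$ is the
space of finitely supported functions $X\rightarrow\cH$. It is spanned by
the functions $\xi_x$, where $\xi_x$ equals $\xi\in\cH$ at $x$ and vanishes
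elsewhere. A kernel $K\colon X\times X\rightarrow\cL(\cH)$ determines, and
is determined by, the form on $\cF$ for which
$$[\eta_y,\xi_x]_K=[K(x,y)\eta,\xi]_\cH.$$
The kernel is {\it hermitian} if this form is hermitian, that is, if
$K(x,y)=K(y,x)^\sharp$, and {\it positive definite} if the form is positive
semidefinite. Hermitian kernels are ordered by the values $[f,f]_K$. In
particular, $-L\leq K\leq L$ says that $[\cdot,\cdot]_L$ is a majorant of
$[\cdot,\cdot]_K$. Two positive definite kernels are {\it disjoint} if $0$
is the only positive definite kernel lying below both.

A {\it Kolmogorov decomposition} $(V;\cK)$ of $K$ consists of a \Kr\ space
$\cK$ and operators $V(x)\in\cL(\cH,\cK)$, $x\in X$, whose ranges span a
dense subspace of $\cK$ and which satisfy $K(x,y)=V(x)^\sharp V(y)$.
Through the formula
\begin{equation}\label{vpi}
V(x)\xi=\Pi\xi_x,
\end{equation}
this is the same as a linear map $\Pi\colon\cF\rightarrow\cK$ with dense
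range such that $[\Pi f,\Pi g]_\cK=[f,g]_K$ and each map
$\xi\mapsto\Pi\xi_x$ is bounded.

\section{Invariant hermitian kernels}

The setting is that of \cite{CG2}. Let $S$ be a unital semigroup with an
involution $a\mapsto a^*$, so that $a^{**}=a$ and $(ab)^*=b^*a^*$. Let
$\phi$ be an action of $S$ on $X$; we write $ax$ for $\phi(a,x)$. We are
also given a function $\alpha\colon S\times X\rightarrow\CC\setminus\{0\}$
such that, for $a,b\in S$ and $x,y\in X$,
\begin{gather}
\alpha(ab,x)\overline{\alpha(ab,y)}
=\alpha(a,bx)\overline{\alpha(a,by)}\,\alpha(b,x)\overline{\alpha(b,y)},
\label{cob}\\
\alpha(aa^*,x)=1.\label{norm}
\end{gather}
If $s(x)=\alpha(ab,x)\alpha(a,bx)^{-1}\alpha(b,x)^{-1}$, then \eqref{cob}
reads $s(x)\overline{s(y)}=1$. Hence $s$ is a constant of modulus one,
which is denoted by $\sigma(a,b)$. A {\it projective representation} of $S$
on a \Kr\ space $\cK$ is a map $U\colon S\rightarrow\cL(\cK)$ with
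$U(a)U(b)=\sigma(a,b)U(ab)$.

Define linear maps $\psi_a$ on $\cF$ by
$\psi_a\xi_x=\alpha(a,x)^{-1}\xi_{ax}$. The definition of $\sigma$ gives
\begin{equation}\label{mult}
\psi_a\psi_b=\sigma(a,b)\psi_{ab}.
\end{equation}
We write $\cB^+_\phi(X,\cH)$ for the set of positive definite kernels $L$
such that every $\psi_a$ is bounded for the seminorm $[f,f]_L^{1/2}$.
Finally, a hermitian kernel $K$ is {\it $\phi$-invariant} if
\begin{equation}\label{inv}
K(x,ay)=\overline{\alpha(a,a^*x)}\,\alpha(a,y)K(a^*x,y),
\quad a\in S,\ x,y\in X.
\end{equation}

We can now state the theorem of Constantinescu and Gheondea.

\begin{theorem}\label{main}
With $S$, $\phi$, and $\alpha$ as above, the following conditions on a
$\phi$-invariant hermitian kernel $K\colon X\times X\rightarrow\cL(\cH)$
are equivalent.

{\rm (1)} $-L\leq K\leq L$ for some $L\in\cB^+_\phi(X,\cH)$.

{\rm (2)} There are a Kolmogorov decomposition $(V;\cK)$ of $K$ and a
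projective representation $U$ of $S$ on $\cK$ such that, for all $a\in S$
and $x\in X$,
\begin{equation}\label{rel}
V(ax)=\alpha(a,x)U(a)V(x),\qquad
U(a)^\sharp=\overline{\sigma(a^*,a)}\,U(a^*).
\end{equation}

{\rm (3)} There are positive definite kernels $K_1,K_2$ with $K=K_1-K_2$
and $K_1+K_2\in\cB^+_\phi(X,\cH)$.

{\rm (4)} There are disjoint positive definite kernels $K_+,K_-$ with
$K=K_+-K_-$ and $K_++K_-\in\cB^+_\phi(X,\cH)$.
\end{theorem}

\begin{proof}
Under the correspondence \eqref{vpi}, the first relation in \eqref{rel} is
equivalent to
\begin{equation}\label{inter}
U(a)\Pi=\Pi\psi_a.
\end{equation}

(1)$\Rightarrow$(2). As in \cite{CG2}, we first express the invariance in
terms of the maps $\psi_a$. Using \eqref{inv} with $a^*$ in place of $a$,
we find
\begin{align*}
[\psi_{a^*}\eta_y,\xi_x]_K
&=\alpha(a^*,y)^{-1}[K(x,a^*y)\eta,\xi]_\cH
=\overline{\alpha(a^*,ax)}\,[\eta_y,\xi_{ax}]_K\\
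&=\overline{\alpha(a^*,ax)\alpha(a,x)}\,[\eta_y,\psi_a\xi_x]_K.
\end{align*}
Since $\alpha(a^*a,x)=1$ by \eqref{norm}, the last scalar factor is
$\sigma(a^*,a)$. Thus
\begin{equation}\label{adj}
[\psi_{a^*}f,g]_K=\sigma(a^*,a)[f,\psi_ag]_K,\quad a\in S,\ f,g\in\cF.
\end{equation}

We may therefore apply Lemma~\ref{minimal} to the form $[\cdot,\cdot]_K$,
with $T_a=\psi_a$, $\ell=[\cdot,\cdot]_L$, and $c_a$ the larger of the
squared norms of $\psi_a$ and $\psi_{a^*}$ with respect to $\ell$. Let $p$
be the resulting majorant. Since $A_p=A_p^*=A_p^{-1}$, the form
$\langle A_p\,\cdot,\cdot\rangle$ makes $\cK=\cH_p$ a \Kr\ space. The map
$\Pi=\Pi_p$ has dense range, $[\Pi f,\Pi g]_\cK=[f,g]_K$, and
$$\|\Pi\xi_x\|^2\leq[L(x,x)\xi,\xi]_\cH\leq\|L(x,x)\|\,\|\xi\|^2.$$
Hence \eqref{vpi} defines a Kolmogorov decomposition of $K$. By
\eqref{bounds}, formula \eqref{inter} defines bounded operators $U(a)$ on
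$\cK$. By density, \eqref{mult} gives $U(a)U(b)=\sigma(a,b)U(ab)$ and
\eqref{adj} gives $U(a^*)=\sigma(a^*,a)U(a)^\sharp$, which is the second
relation in \eqref{rel}.

(2)$\Rightarrow$(4). Let $J$ be a fundamental symmetry of $\cK$ and
consider the orthogonal projections $P_\pm=(I\pm J)/2$. As in \cite{CG2},
put $K_\pm(x,y)=V(x)^\sharp JP_\pm V(y)$. Then $K=K_+-K_-$ and
$$[f,f]_{K_\pm}=\|P_\pm\Pi f\|^2,\qquad [f,f]_{K_++K_-}=\|\Pi f\|^2.$$
So $K_\pm$ are positive definite, and $K_++K_-\in\cB^+_\phi(X,\cH)$ by
\eqref{inter}. If a positive definite kernel $Q$ lies below both $K_+$ and
$K_-$, then for $f,g\in\cF$,
$$[f,f]_Q^{1/2}\leq[g,g]_Q^{1/2}+[f-g,f-g]_Q^{1/2}
\leq\|P_-\Pi g\|+\|P_+(\Pi f-\Pi g)\|.$$
The range of $\Pi$ is dense, so we can let $\Pi g$ tend to $P_+\Pi f$. The
right side then tends to $0$, and hence $Q=0$.

(4)$\Rightarrow$(3) is trivial, and for (3)$\Rightarrow$(1) take
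$L=K_1+K_2$.
\end{proof}

\begin{remark}
(1) Zorn's lemma can be avoided by using Aronszajn's iteration. In the
setting of Lemma~\ref{minimal}, let $p_0=\ell$ and
$p_{n+1}=(p_n+p_n^\circ)/2$. The proof of the lemma shows that this is a
decreasing sequence in $\cM$ and that its limit $p$ lies in $\cM$. From
$p\leq p_n$ and \eqref{polar} we get $p_n^\circ\leq p^\circ$, so that
$2p_{n+1}\leq p_n+p^\circ$. In the limit $p\leq p^\circ$, and hence
$p=p^\circ$ by \eqref{cs}.

(2) Although the proof does not need it, this limit can be identified. Let
$A=A_\ell$. For positive invertible $B$, the supremum of
$|\langle Au,v\rangle|^2$ over $\langle Bv,v\rangle\leq1$ is
$\langle B^{-1}Au,Au\rangle$. By induction,
$p_n(f)=\langle h_n(A)\Pi_\ell f,\Pi_\ell f\rangle$, where
$$h_0=1,\qquad h_{n+1}(t)=\frac12\Bigl(h_n(t)+\frac{t^2}{h_n(t)}\Bigr)
\geq2^{-n-1}.$$
This is Heron's iteration for $\sqrt{t^2}$, so $h_n(t)$ decreases to $|t|$
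on $[-1,1]$ and $p(f)=\langle|A|\Pi_\ell f,\Pi_\ell f\rangle$. The
iteration thus produces the very space used in \cite{CG2}.

(3) The same argument proves the lifting inequality on which the original
proof rests. Let $\cF$ be a Hilbert space, $\ell(f)=\|f\|^2$, and
$[f,g]=\langle Af,g\rangle$ for a selfadjoint contraction $A$. If $T$ and
$R$ are bounded operators with $AT=R^*A$, then (1) and (2), applied to the
pair $T,R$, give
$$T^*|A|T\leq\max\{\|T\|,\|R\|\}^2\,|A|.$$
\end{remark}

\end{document}
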